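# Concentration for characters of symmetric groups without growth conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that approximate factorization of a positive definite function on $S_q$ forces the associated random Young diagram to concentrate in the uniform norm, with no assumption on the size of the function. Factorization on pairs of cycles of order at most $q^\beta$, $\beta>1/2$, is enough, and the exponent $1/2$ cannot be lowered. We also obtain sharp deviation bounds and a necessary and sufficient condition for concentration.

## Introduction

A normalized central positive definite function $\psi$ on $S_q$ is a convex combination of normalized irreducible characters, so it defines a random Young diagram $\lambda$. Let $|\rho|$ be the least number of transpositions with product $\rho$. Biane [B2] studied functions satisfying, up to some length $n$, the factorization property
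$$|\psi(\rho\sigma)-\psi(\rho)\psi(\sigma)|\le\delta\,q^{-|\rho\sigma|/2}\tag{0.1}$$
for $\rho,\sigma$ with disjoint supports, and the growth condition
$$|\psi(\rho)|\le c_{|\rho|}\,q^{-|\rho|/2}.\tag{0.2}$$
He proved that, outside an event of probability $(\delta+q^{-1})^{1/2}$, the first $n/2$ moments of the rescaled diagram are within $K(\delta+q^{-1})^{1/4}$ of their means. Śniady [S] obtained Gaussian fluctuations from bounds on higher cumulants, and the theory was extended to Jack characters in [DS], [CDM]. Raposo [R] gave necessary and sufficient conditions for limit theorems in the sense of moments. Condition (0.2) is present in all these results. It fails, for example, as soon as $\lambda$ has a row of length proportional to $q$.

We show that (0.2) can be dropped. Factorization alone gives
$$\mathbb P\big(\|\omega_\lambda-\mathbb E\omega_\lambda\|_\infty>\varepsilon\big)\le e^{K/\varepsilon}(\delta+q^{-p/2})$$
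for every even $p$, where $\omega_\lambda$ is the rescaled profile. It is needed only for products of $p$ cycles of order at most $q^\beta$, with $\beta>1/2$. The bound is optimal for $\delta\ge1/q$, and it is false for $\beta<1/2$, even if $\delta=0$. For a completely arbitrary $\psi$, concentration turns out to be equivalent to the smallness of an explicit weighted sum of factorization errors on pairs of cycles.

Without (0.2) the moments are unbounded, so we work with the Voiculescu transform. The main tool is a summation formula which recovers this transform from the character, for every Young diagram.

Section 1 contains the statements, and Section 2 the summation formula. The concentration results are proved in Section 3 and their optimality in Section 4. Section 5 applies them to outer products of diagrams of arbitrary shape.

## 1. Notations and statement of the main results

### 1.1 Young diagrams and their transforms

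Let $\mathcal Y_q$ be the set of Young diagrams with $q$ boxes, and $\chi_\lambda$ the normalized irreducible characters. A *state* is a convex combination $\psi=\sum_\lambda\Pi_\psi(\lambda)\chi_\lambda$. The symbols $\mathbb P$, $\mathbb E$, $\|\cdot\|_p$ refer to $\lambda$ distributed according to $\Pi_\psi$. We write $\psi(k_1,\dots,k_j)$ for the value on a product of disjoint cycles of orders $k_1,\dots,k_j$. With $(q)_k$ the falling factorial, put $\Sigma_k(\mu)=(|\mu|)_k\,\chi_\mu(k)$, which is $0$ for $k>|\mu|$.

A continuous diagram is a $1$-Lipschitz function $\omega$ equal to $|x|$ for large $|x|$. Put $h=(\omega-|x|)/2$ and call $\int h$ the area. Let $G$ be the Cauchy transform of the transition measure, and $f=1/G$. By Kerov's results [K1], [K2],
$$f(\xi)=\xi\exp\Big(-\int\frac{h(x)\,dx}{(\xi-x)^2}\Big)=\xi-\int\frac{\mathfrak n(dx)}{\xi-x},\tag{1.1}$$
where $\mathfrak n$ is a positive measure whose mass is the area. If $\omega$ is the profile of a Young diagram $\mu$ shrunk by a factor $s$, and $c(\square)$ is the content of a box, then
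$$f(\xi)=\xi\prod_{\square\in\mu}\big(1-(s\xi-c(\square))^{-2}\big).\tag{1.2}$$
In this case $\mathfrak n$ is $|\mu|/s^2$ times the law of $c(\square)/s$, where the removable box $\square$ has probability $\dim(\mu\setminus\square)/\dim\mu$. The notations $\omega_\mu,G_\mu,f_\mu$ refer to $s=\sqrt{|\mu|}$, which gives area $1$. Two diagrams of area $1$ are at uniform distance at most $2$.

Suppose that the area is at most $1$. Then
$$|f(\xi)-\xi|\le\tfrac12,\qquad|f'(\xi)-1|\le\tfrac14,\qquad|f''(\xi)|\le\tfrac14\qquad(|\operatorname{Im}\xi|\ge2).\tag{1.3}$$
By contraction, for $\operatorname{Im}\zeta\ge3$ there is a unique $\varphi(\zeta)$ with $|\varphi(\zeta)|\le\frac12$ and $f(\zeta+\varphi(\zeta))=\zeta$. This analytic function is the Voiculescu transform [BV]. Near infinity it generates the free cumulants, and Lagrange inversion gives
$$\varphi(\zeta)=\sum_{k\ge1}R_{k+1}\zeta^{-k},\qquad R_{k+1}=-\frac1{2\pi ik}\oint f(\xi)^k\,d\xi.\tag{1.4}$$
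For two such diagrams and $\operatorname{Im}\zeta\ge4$, (1.3) implies
$$|f_1-f_2|(\zeta)\le2\max_{|\xi-\zeta|\le1/2}|\varphi_1-\varphi_2|(\xi),\tag{1.5}$$
and the same holds with $f$ and $\varphi$ exchanged.

### 1.2 Summation weights

Given $\beta>1/2$, let $a=\min(\frac1{20},\frac13(\beta-\frac12))$ and $r=\lceil1/a\rceil$. For a positive integer $m$ define
$$\zeta_\kappa=\zeta+i\,x^r(1+x)^{1-a-r},\qquad x=\kappa/m^a.$$
Put $w_k(\zeta)=m^{-(k+1)/2}\zeta_k^{-k}$ for $1\le k\le m^{1/2+3a}$, and $w_k=0$ otherwise.

Given $q$ and an even integer $p\ge2$, take $m=\lfloor q/p\rfloor$ and $t=m/q$, and set
$$v_k(\zeta)=\sqrt t\,(m)_k\,w_k(\sqrt t\,\zeta),\qquad\Phi_\psi(\zeta)=\sum_kv_k(\zeta)\psi(k).$$
Then $v_k=0$ for $k>q^\beta$, and in the upper half-plane
$$|v_k(\zeta)|\le q^{(k-1)/2}|\zeta|^{-k}.\tag{1.6}$$
Finally let $\Omega(Y,q)=\{\zeta:\operatorname{Im}\zeta\ge Y,\ |\zeta|\le\log q\}$. This set is empty unless $q\ge e^Y$, so choosing $Y$ large allows us to assume that $q$ is large.

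### 1.3 Factorization on cycles

**Definition 1.3.** For $p$ even, $\beta>0$, $A\ge1$ and $\delta\ge0$, let $\mathcal G(p,\beta,A,\delta)$ be the set of states $\psi$, on some $S_q$, such that
$$|\psi(\rho\sigma)-\psi(\rho)\psi(\sigma)|\le\delta\,(A/\sqrt q)^{|\rho\sigma|}\tag{1.7}$$
whenever $\rho$ is a cycle and $\sigma$ is a product of at most $p-1$ cycles, all these cycles being disjoint and of order at most $q^\beta$.

**Theorem 1.** *Given $p$, $A$ and $\beta>1/2$, there are $Y$ and $K$ such that, for all $\delta\ge0$ and $\psi\in\mathcal G(p,\beta,A,\delta)$,*
$$\|\varphi_\lambda(\zeta)-\Phi_\psi(\zeta)\|_p\le K\big(\delta^{1/p}+|\zeta|q^{-1/2}\big)\qquad(\zeta\in\Omega(Y,q)),\tag{1.8}$$
$$\mathbb P\big(\|\omega_\lambda-\mathbb E\omega_\lambda\|_\infty>\varepsilon\big)\le e^{K/\varepsilon}\big(\delta+q^{-p/2}\big)\qquad(\varepsilon>0).\tag{1.9}$$

Call a sequence of states $\psi_q$ on $S_q$ *concentrated* if $\|\omega_\lambda-\mathbb E\omega_\lambda\|_\infty\to0$ in probability. Using the weights for $p=2$ and any fixed $\beta>1/2$, put
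$$\Delta_\psi(\zeta)=\sum_{k,l}v_k(\zeta)\overline{v_l(\zeta)}\,\big(\psi(k,l)-\psi(k)\psi(l)\big).$$

**Theorem 2.** *There are $Y$ and $K$ such that, for every state $\psi$ on $S_q$ and $\zeta\in\Omega(Y,q)$, the quantity $V=\mathbb E|\varphi_\lambda(\zeta)-\Phi_\psi(\zeta)|^2$ satisfies*
$$\tfrac12V-K|\zeta|^2/q\le\Delta_\psi(\zeta)\le2V+K|\zeta|^2/q.$$
*A sequence of states is concentrated if and only if $\Delta_{\psi_q}(\zeta)\to0$ for every $\zeta$ with $\operatorname{Im}\zeta\ge Y$.*

Under Biane's original hypotheses, which involve only short permutations, the method gives a bound whose constant does not depend on $n$.

**Theorem 3.** *Given $A\ge1$ and $p$ even, there is $K$ with the following property. If a state satisfies (0.1) for $|\rho\sigma|\le n$, and (0.2) for $|\rho|\le n$ with $c_l\le A^l$, then*
$$\mathbb P\big(\|\omega_\lambda-\mathbb E\omega_\lambda\|_\infty>\varepsilon\big)\le e^{K/\varepsilon}\big(\delta+2^{-n}+q^{-p/2}\big)\qquad(\varepsilon>0).$$

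**Theorem 4.** *Fix an even $p$, and let $q$ be large.*

1. *For each fixed $\zeta$ with large imaginary part there is $c>0$ such that, for all $\beta$ and $0\le\delta\le\frac12$, some $\psi\in\mathcal G(p,\beta,1,\delta)$ satisfies $\|\varphi_\lambda(\zeta)-z\|_p\ge c(\delta^{1/p}+q^{-1/2})$ for every $z\in\mathbb C$.*
2. *There is $A$ such that, for all $\beta$, $\delta\ge1/q$ and $0<\varepsilon\le\frac16$, some $\psi\in\mathcal G(p,\beta,A,\delta)$ satisfies $\mathbb P(\|\omega_\lambda-\omega\|_\infty>\varepsilon)\ge\min(\frac12,\,e^{1/(6\varepsilon)}\delta)$ for every function $\omega$.*
3. *For every $\beta<1/2$, some sequence in $\mathcal G(p,\beta,1,0)$ is not concentrated.*

In particular, for this $A$, $\beta>1/2$ and $1/q\le\delta\le1/2$, the largest possible value of $\mathbb E\|\omega_\lambda-\mathbb E\omega_\lambda\|_\infty$ has exact order $1/\log(1/\delta)$. We do not decide the case $\beta=1/2$, nor whether (1.9) is optimal for $\delta$ much smaller than $1/q$.

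## 2. Summation of the characters on cycles

For diagrams with $O(\sqrt m)$ rows and columns, Biane [B1] showed that $m^{-(k+1)/2}\Sigma_k$ is close to $R_{k+1}$. For general diagrams the difference is unbounded. The relation nevertheless survives summation, as we show by Lindelöf's method of writing a power series as an integral [L].

**Proposition 2.1.** *There is $Y_0=Y_0(a)$ with the following property. Let $\mu$ be any Young diagram with at most $m$ boxes, and let $\varphi$ be the transform of $\mu$ shrunk by $s=\sqrt m$. Then*
$$\Big|\sum_kw_k(\zeta)\Sigma_k(\mu)-\varphi(\zeta)\Big|\le m^{-3/4}\qquad(\zeta\in\Omega(Y_0,m)).$$

*Proof.* We take $Y_0$, hence $m$, large. Write $X\lesssim Z$ for $X\le(\log m)^CZ$ with $C=C(a)$, and call negligible anything that is $O(m^{-10})$. Put $\theta=1/|\zeta|\ge1/\log m$.

For $\operatorname{Re}\kappa\ge-2$ we have $\zeta_\kappa=\zeta+i(1+x)^{1-a}+O(1)$ and $\operatorname{Re}(1+x)^{1-a}\ge a|1+x|^{1-a}$. Therefore
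$$\operatorname{Im}\zeta_\kappa\ge Y_0/2+a|1+x|^{1-a}\ge100\,\theta|\zeta_\kappa|.\tag{2.1}$$
In particular $|\zeta_k|\ge2s$ for $k>m^{1/2+3a}$. As $|\Sigma_k|\le m^k$, we may remove the cutoff in $w_k$ and sum over all $k\le m$, with negligible error.

*Step 1: a contour integral.* Let $\Gamma$ be the boundary of the region
$$|\operatorname{Re}\xi|\le2s,\qquad|\operatorname{Im}\xi|\le2+\theta|\operatorname{Re}\xi|.$$
On $\Gamma$ we have $2\le|\xi|\le3s$, and the distance to $[-s,s]$ is at least $\max(2,\theta|\xi|/2)$. Hence $|f(\xi)-\xi|\le\frac12$. If moreover $|f(\xi)|\ge|\zeta|/2$, then $|\operatorname{Im}f(\xi)|\le3+\theta|f(\xi)|\le7\theta|f(\xi)|$. With (2.1) this gives
$$|\arg(-f(\xi)/\zeta_\kappa)|\le\pi-89\theta\qquad\text{if }|f(\xi)|\ge|\zeta|/2,\ \operatorname{Re}\kappa\ge-2.\tag{2.2}$$
So $y=f(\xi)/\zeta$ avoids $[1,\infty)$ on $\Gamma$. By (1.4) and analytic continuation along the ray from infinity to $\zeta$,
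$$\varphi(\zeta)=\frac1{2\pi i}\oint_\Gamma\log(1-y)\,d\xi.$$
The Frobenius formula (the one-cycle case of [RS, Theorem 5]) reads, after a shift of the variable,
$$s^{-k-1}\Sigma_k(\mu)=-\frac1{2\pi ik}\oint_\Gamma P_k(\xi)\,d\xi,\qquad P_k(\xi)=\prod_{j=0}^{k-1}f\Big(\xi+\frac{k-1-2j}{2s}\Big).\tag{2.3}$$
Since $\oint_\Gamma|d\xi|/|\xi|\lesssim1$, it suffices to prove
$$\Big|\sum_{k=1}^m\frac{P_k(\xi)}{k\,\zeta_k^k}+\log(1-y)\Big|\lesssim\frac1{m|\xi|}\qquad(\xi\in\Gamma).\tag{2.4}$$

Fix $\xi\in\Gamma$, put $z=s\xi$, and choose $T\in\mathbb Z+\frac12$ within $1$ of $\theta^3|z|$. For $\operatorname{Re}\kappa\ge0$ and $T\le|\kappa|\le m$, (2.1) gives
$$\frac{|\xi|+|\kappa|/s+1}{|\zeta_\kappa|}\lesssim\frac{|\kappa|/s}{(|\kappa|/m^a)^{1-a}}\le m^{2a-1/2},\tag{2.5}$$
so the left side is at most $1/e$. As $|P_k(\xi)|\le(|\xi|+k/s+1)^k$, the terms $k>T$ in (2.4) are negligible.

*Step 2: interpolation in $k$.* On the disc $|u-z|\le\theta|z|/8$ define
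$$\ell(u)=\ell_0(u)+\sum_{\square\in\mu}\log\frac{u-c(\square)+1/2}{u-c(\square)-1/2}.$$
Here $\ell_0(u)$ is the logarithm of Euler's gamma function at $u+\frac12$ if $\operatorname{Re}z\ge0$, and minus its logarithm at $\frac12-u$ otherwise. By (1.2),
$$\exp\big(\ell(u+\tfrac12)-\ell(u-\tfrac12)\big)=\pm sf(u/s),$$
with a constant sign. The disc is at distance at least $\theta|z|/4$ from $[-m,m]$, and $m\le|z|^2$. Therefore
$$|\ell'''|\le C|z|^{-2}+Cm(\theta|z|)^{-4}\le C'\theta^{-4}|z|^{-2}.$$
For $|\kappa|\le2T$ put
$$\Lambda(\kappa)=\ell(z+\tfrac\kappa2)-\ell(z-\tfrac\kappa2)-\kappa\big(\ell(z+\tfrac12)-\ell(z-\tfrac12)\big).$$
Telescoping gives $P_k(\xi)=f(\xi)^ke^{\Lambda(k)}$ for $k<T$, and Taylor's formula gives
$$|\Lambda(\kappa)|\le C\theta^{-4}|z|^{-2}(|\kappa|+|\kappa|^3)\le\theta|\kappa|.\tag{2.6}$$
Let $T_0=(\log m)^3$ and $b(\kappa)=(\zeta/\zeta_\kappa)^\kappa e^{\Lambda(\kappa)}$. Since $ar\ge1$,
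$$|b(\kappa)-1|\lesssim1/m\quad(|\kappa|\le2T_0),\qquad b(0)=1,\qquad|b'(0)|\lesssim|z|^{-2}.\tag{2.7}$$

If $|y|\le\frac12$, then $|\xi|\lesssim1$, and for $k<T$ the $k$-th term of (2.4) is at most $(e^\theta/2)^k$. The terms $k>T_0$ are negligible, the others equal $b(k)y^k/k$, and (2.4) follows from (2.7).

*Step 3: the case $|y|>\frac12$.* Using principal branches, which (2.2) permits, let
$$J(\kappa)=\frac{\pi\,(-f(\xi)/\zeta_\kappa)^\kappa e^{\Lambda(\kappa)}}{\kappa\sin\pi\kappa},\qquad J_0(\kappa)=\frac{\pi(-y)^\kappa}{\kappa\sin\pi\kappa}.$$
The sum over $k<T$ is the sum of the residues of $J$ in the rectangle $\frac12\le\operatorname{Re}\kappa\le T$, $|\operatorname{Im}\kappa|\le T$. On its upper, lower and right sides, (2.2), (2.5) and (2.6) give
$$|J|\le C\exp\big(-(1-\theta)\operatorname{Re}\kappa-88\theta|\operatorname{Im}\kappa|\big)\le Ce^{-\theta T}.$$
Up to a negligible error, the sum is therefore $-\frac1{2\pi i}\int J$, taken upwards along the left side. We also have the classical formula
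$$-\log(1-y)=-\frac1{2\pi i}\int_{1/2-i\infty}^{1/2+i\infty}J_0(\kappa)\,d\kappa\qquad(|\arg(-y)|<\pi).$$
On their paths, both integrands are $O(s\,e^{-88\theta|\operatorname{Im}\kappa|})$. We may thus cut both integrals at $|\operatorname{Im}\kappa|=T_0$.

It remains to integrate $J-J_0=(b-1)J_0$. Move the segment to $\operatorname{Re}\kappa=-\frac32$. The horizontal pieces are negligible by (2.2). We cross a simple pole at $0$ with residue $b'(0)$, and one at $-1$ with residue of modulus $|b(-1)-1|/|y|$. The new segment contributes $\lesssim|y|^{-3/2}/m$. Since $|y|^{-1}\lesssim|\xi|^{-1}$, (2.7) gives (2.4). $\square$

## 3. Proof of Theorems 1, 2 and 3

### 3.1 Restriction to a subgroup

The next lemma extends the restriction theorem of [B1] to all shapes. We follow a martingale along characteristics, an idea familiar from Dyson's Brownian motion (see [HL]).

**Lemma 3.1.** *Let $\lambda\in\mathcal Y_q$ and $t=m/q\le1$, and let $\mu$ be the random diagram defined by the restriction of $\chi_\lambda$ to $S_m$. If $\operatorname{Im}(t\zeta)\ge3$ and $|\zeta|\le\sqrt q$, then*
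$$\|\sqrt t\,\varphi_\mu(\sqrt t\,\zeta)-\varphi_\lambda(\zeta)\|_p\le C_p|\zeta|q^{-1/2}.$$

*Proof.* By the branching rule, $\mu$ is the end of a chain $\lambda=\lambda^q\supset\dots\supset\lambda^m$ in which boxes are removed with the probabilities of Section 1.1. Shrink all these diagrams by $\sqrt q$, and let $f_j,\varphi_j$ be their transforms. Put
$$t_j=j/q,\qquad X_j=c(\lambda^j\setminus\lambda^{j-1})/\sqrt q,\qquad\xi_j=t_j\zeta+\varphi_j(t_j\zeta),$$
so that $f_j(\xi_j)=t_j\zeta$. By (1.2), $f_{j-1}(\xi)=f_j(\xi)/(1-q^{-1}(\xi-X_j)^{-2})$. Hence $f_{j-1}'(\xi_j)=f_j'(\xi_j)+O(|\zeta|/q)$ and
$$f_{j-1}(\xi_{j-1})-f_{j-1}(\xi_j)=-\frac\zeta q\big(1+t_j(\xi_j-X_j)^{-2}\big)+O(|\zeta|q^{-2}).$$
By (1.3) it follows that
$$\xi_{j-1}-\xi_j=-\frac\zeta q\cdot\frac{1+t_j(\xi_j-X_j)^{-2}}{f_j'(\xi_j)}+O(|\zeta|^2q^{-2}).$$
By (1.1), the conditional mean of the numerator given $\lambda^j$ is exactly $f_j'(\xi_j)$. So the increments of $\xi_j-t_j\zeta$ are $O(|\zeta|/q)$, with conditional means $O(|\zeta|^2/q^2)$. Azuma's inequality concludes the proof, because $\varphi_m(t\zeta)=\sqrt t\,\varphi_\mu(\sqrt t\,\zeta)$. $\square$

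### 3.2 Disjoint blocks

Let $m=\lfloor q/p\rfloor$ and embed $(S_m)^p$ in $S_q$ using $p$ disjoint blocks. The restriction of $\chi_\lambda$ is a convex combination of products $\chi_{\mu_1}\otimes\dots\otimes\chi_{\mu_p}$. This defines a joint law of $(\lambda,\mu_1,\dots,\mu_p)$ with
$$\mathbb E\prod_j\chi_{\mu_j}(\rho_j)=\psi\big(\rho_1^{(1)}\cdots\rho_p^{(p)}\big),$$
where superscripts indicate the block. Given $\lambda$, each $\mu_j$ is distributed as in Lemma 3.1. For $x\in\mathbb C[S_m]$ put $W(x)=\sum_\rho|x(\rho)|(A/\sqrt q)^{|\rho|}$.

**Lemma 3.2.** *Let $W(x)\le1$. Suppose that (1.7) holds for $\rho$ in the support of $x^{(1)}$ and $\sigma=\sigma_2\cdots\sigma_p$, where each $\sigma_j$ is trivial or in the support of $x^{(j)}$. Let $Z$ be a random variable with $|Z|\le1$ and $\|\chi_{\mu_j}(x)-Z\|_p\le\eta\le1$ for all $j$. Then*
$$\|Z-\psi(x)\|_p\le C_p(\eta+\delta^{1/p}).$$

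*Proof.* Characters are real, so we may assume that $x$ and $Z$ are real. Put $c=\psi(x)=\mathbb E\chi_{\mu_j}(x)$, so that $|c|\le2$, and let $x'=\prod_{j\ge2}(x^{(j)}-c)$. Then
$$\Big|\mathbb E\prod_j(\chi_{\mu_j}(x)-c)\Big|=|\psi(x^{(1)}x')-\psi(x^{(1)})\psi(x')|\le3^{p-1}\delta.$$
With $X=\|Z-c\|_p$, Hölder's inequality gives $X^p\le3^{p-1}\delta+(X+\eta)^p-X^p$. If $X\ge3p\eta$, then $(X+\eta)^p\le\frac32X^p$, whence $X^p\le3^p\delta$. $\square$

### 3.3 From transforms to shapes

**Lemma 3.3.** *For $Y\ge4$ there is $C$ with the following property. Let $0<y<1/(Y+1)$. If two continuous diagrams of area $1$ satisfy $|\varphi_1-\varphi_2|\le e^{-C/y}$ on $\{\operatorname{Im}\zeta\ge Y,\ |\zeta|\le3/y\}$, then $\|\omega_1-\omega_2\|_\infty\le Cy$.*

*Proof.* Put $\eta=e^{-C/y}$ and $d=h_1-h_2$. The function $d$ is $1$-Lipschitz and $\int|d|\le2$. Each $h_j$ is monotone on both half-lines, so $|d(u)|\le1/|u|$. We may therefore fix $u$ with $|u|\le1/y$. Let
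$$H(\xi)=\log f_2(\xi)-\log f_1(\xi)=\int\frac{d(x)\,dx}{(\xi-x)^2}.$$
We always have $|H(\xi)|\le2/(\operatorname{Im}\xi)^2$. By (1.5), $|H|\le\eta$ for $|\operatorname{Re}\xi-u|\le1$ and $Y+1\le\operatorname{Im}\xi\le1/y$.

Both $f_j$ preserve the upper half-plane. There we thus have $|\operatorname{Im}H|<\pi$ and $|\tanh(H/4)|<1$. The maximum principle in the rectangle $|x-u|<1$, $0<v<Y+1$ gives
$$\log\Big|\tanh\frac{H(x+iv)}4\Big|\le(\log\eta)\,\cos\frac{\pi(x-u)}2\cdot\frac{\sinh(\pi v/2)}{\sinh(\pi(Y+1)/2)}.$$
For $C$ large the right side is at most $-v/y$ at $x=u$. Hence $|H(u+iv)|\le5e^{-v/y}$ for $y\le v\le Y+1$. Direct integration shows that
$$\frac2\pi\int\frac{y^3\,d(x)\,dx}{((u-x)^2+y^2)^2}=-\frac1\pi\operatorname{Re}\Big(yH(u+iy)+\int_y^\infty H(u+iv)\,dv\Big).$$
Our three bounds on $H$ make the right side $O(y)$. The kernel on the left is a probability density with first absolute moment $2y/\pi$ about $u$. So $d(u)=O(y)$. $\square$

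**Corollary 3.4.** *Let $\omega_1,\omega_2$ be random diagrams of area $1$, and let $\eta\ge q^{-1/2}$. If $\|\varphi_1(\zeta)-\varphi_2(\zeta)\|_p\le|\zeta|^3\eta$ on $\Omega(Y,q)$, then*
$$\mathbb P(\|\omega_1-\omega_2\|_\infty>\varepsilon)\le e^{K/\varepsilon}\eta^p,\qquad K=K(p,Y).$$
*If $\omega_1,\omega_2$ are independent with the same law, such a bound also holds for $\|\omega_1-\mathbb E\omega_1\|_\infty$.*

*Proof.* We may assume $\varepsilon<2$. Apply Lemma 3.3 with $Y+1$, and with $y$ a small fixed multiple of $\varepsilon$. If $3/y+1>\log q$, the claimed bound exceeds $1$ for $K$ large. Otherwise, by the mean value inequality, the supremum of $|\varphi_1-\varphi_2|^p$ on the set of the lemma is at most its integral over the $1$-neighbourhood of that set. This integral has mean $O(y^{-3p-2}\eta^p)$, and Markov's inequality gives the first claim.

For the second, note that
$$\|\omega_1-\mathbb E\omega_2\|_\infty\le\varepsilon+2\,\mathbb P(\|\omega_1-\omega_2\|_\infty>\varepsilon\mid\omega_1),$$
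and use Markov's inequality again. $\square$

### 3.4 End of the proofs

*Proof of Theorem 1.* Let $x=\sum_kv_k(\zeta)\,(1\,2\,\dots\,k)\in\mathbb C[S_m]$. For $Y$ large and $\zeta\in\Omega(Y,q)$ we have $\sqrt t\,\zeta\in\Omega(Y_0,m)$. Proposition 2.1 and Lemma 3.1 then give, for any state,
$$\|\chi_{\mu_j}(x)-\varphi_\lambda(\zeta)\|_p\le\eta:=C|\zeta|q^{-1/2}.\tag{3.1}$$
If $Y\ge2A$, then $W(x)\le1$ by (1.6). Since $\psi(x)=\Phi_\psi(\zeta)$, Lemma 3.2 gives (1.8). Corollary 3.4, applied to two independent copies of $\lambda$, gives (1.9). $\square$

*Proof of Theorem 2.* With the same $x$ and $p=2$,
$$\Delta_\psi(\zeta)=\mathbb E\,\big(\chi_{\mu_1}(x)-\Phi_\psi(\zeta)\big)\overline{\big(\chi_{\mu_2}(x)-\Phi_\psi(\zeta)\big)}.$$
By (3.1), $|\Delta_\psi(\zeta)-V|\le2\eta\sqrt V+\eta^2$, which proves the inequalities. Also $|\mathbb E\varphi_\lambda(\zeta)-\Phi_\psi(\zeta)|\le\eta$.

Let $\lambda'$ be an independent copy of $\lambda$. As $|\varphi|\le\frac12$, we see that $\Delta_{\psi_q}(\zeta)\to0$ if and only if $\varphi_\lambda(\zeta)-\varphi_{\lambda'}(\zeta)\to0$ in probability. For a concentrated sequence this holds by (1.1) and (1.5). Conversely, suppose it holds for every $\zeta$ with $\operatorname{Im}\zeta\ge Y$. By dominated convergence and the mean value inequality, $\varphi_\lambda-\varphi_{\lambda'}\to0$ in probability, uniformly on compact subsets of $\operatorname{Im}\zeta>Y$. Lemma 3.3 gives $\mathbb E\|\omega_\lambda-\omega_{\lambda'}\|_\infty\to0$, hence concentration. $\square$

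*Proof of Theorem 3.* We may assume that $q$ is large and that $p\le n\le p\log_2q$. By [B1, Proposition 3.3] (see also [B2, Section 2]), the $l$-th moment of the transition measure of $\omega_\mu$, $\mu\in\mathcal Y_m$, equals $\chi_\mu(M_l)$. Here $M_l\in\mathbb R[S_m]$ has nonnegative coefficients and is supported on permutations of length at most $l$.

We first bound $W(M_l)$. Let $N=\lfloor\sqrt q/A\rfloor$. Then $W(M_l)\le\tau(M_l)$, where $\tau(\rho)=N^{-|\rho|}$ is the normalized character of $(\mathbb C^N)^{\otimes m}$. The measure $\Pi_\tau$ is the law of the RSK shape of a uniform word of length $m$ on $N$ letters. Let $L$ be the length of the longest row or column of this shape. Counting monotone subsequences gives
$$\Pi_\tau(L\ge k)\le2\binom mk\binom{N+k-1}kN^{-k}\le2\Big(\frac{e^2m(1+k/N)}{k^2}\Big)^k\le2^{1-k}$$
for $k\ge CA\sqrt m$. The rescaled transition measure lives in $[-L/\sqrt m,L/\sqrt m]$. Hence $W(M_l)\le B^l$ for $l\le n$, with $B=B(A)$.

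Let $d=\lfloor n/p\rfloor$ and $x=\sum_{l<d}\xi^{-l-1}M_l$, where $\operatorname{Im}\xi\ge Y\ge2B$ and $|\xi|\le2\log q$. Then $W(x)\le1$. The difference $|G_\mu(\xi)-\chi_\mu(x)|$ is at most $|\xi|^{-d}$ times the $d$-th absolute moment. By Jensen's inequality and (0.2),
$$\|G_{\mu_j}(\xi)-\chi_{\mu_j}(x)\|_p\le|\xi|^{-d}\,\psi(M_{pd})^{1/p}\le2^{-d}.$$

By (1.5) and Cauchy's formula, $L^p$ bounds pass between differences of $\varphi$'s and differences of $f$'s, on a domain smaller by a margin $1$. So Lemma 3.1 gives $\|G_{\mu_j}(\xi)-G_{\mu_1}(\xi)\|_p\le C|\xi|q^{-1/2}$. Lemma 3.2 with $Z=G_{\mu_1}(\xi)$ now yields
$$\|G_{\mu_1}(\xi)-\psi(x)\|_p\le C|\xi|\eta,\qquad\eta=(\delta+2^{-n}+q^{-p/2})^{1/p}.$$
Take an independent copy $(\lambda',\mu_1')$. Since $|f(\xi)|\le2|\xi|$, we get $\|f_{\mu_1}(\xi)-f_{\mu_1'}(\xi)\|_p\le C|\xi|^3\eta$. Passing back to $\varphi$ and using Lemma 3.1 again, we find $\|\varphi_\lambda(\zeta)-\varphi_{\lambda'}(\zeta)\|_p\le C|\zeta|^3\eta$ on some $\Omega(Y',q)$. Corollary 3.4 finishes the proof. $\square$

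## 4. Proof of Theorem 4

In this section Proposition 2.1 is used with $m=q$ and $a=1/20$.

### 4.1 The bound for the transform

Let $\psi_0$ be the Plancherel state, which vanishes off the identity, and let $\psi_1(\rho)=\lceil\sqrt q\rceil^{-|\rho|}$. The state $(1-\delta)\psi_0+\delta\psi_1$ satisfies (1.7) with $A=1$. By Proposition 2.1, the means of $\varphi_\lambda(\zeta)$ under $\psi_0$ and $\psi_1$ tend to $1/\zeta$ and $1/(\zeta-1)$. This gives the lower bound $c\delta^{1/p}$.

Under $\psi_0$ the $\Sigma_k$ are orthogonal, and $\Sigma_2$ has variance $2q(q-1)$. Proposition 2.1 therefore shows that $\varphi_\lambda(\zeta)$ has standard deviation at least $cq^{-1/2}$. This proves part 1.

### 4.2 The bound for the shape

Let $\lambda\in\mathcal Y_q$ have at most $2\sqrt q$ rows and columns, and let $\rho$ be a product of $j\le p$ disjoint cycles of orders $k_b\ge2$. By (1.4), $|R_l(\omega_\lambda)|\le C^l$. We claim that
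$$q^{|\rho|/2}\chi_\lambda(\rho)=\prod_bR_{k_b+1}(\omega_\lambda)+O(C^{|\rho|}/q).\tag{4.1}$$
An estimate of this type is [FS, Theorem 16]; we include a derivation. If some $k_b>4\sqrt q$, then $\chi_\lambda(\rho)=0$ by the Murnaghan–Nakayama rule. Otherwise, with $F(z)=\sqrt q\,f_\lambda(z/\sqrt q)$, [RS, Theorem 5] states that $(q)_{k_1+\dots+k_j}\,\chi_\lambda(\rho)$ equals
$$\oint\!\cdots\!\oint\prod_{b<b'}\Big(1+\frac{k_bk_{b'}}{(z_b-z_{b'}-k_b)(z_b-z_{b'}+k_{b'})}\Big)\prod_b\frac{F(z_b)\cdots F(z_b-k_b+1)}{-2\pi ik_b}\,dz_b,$$
where we may integrate over $|z_b|=20b\sqrt q$. In both cases the left side of (4.1) is $O(C^{|\rho|})$, which settles the case $|\rho|\ge\log q$ after enlarging $C$. For $|\rho|<\log q$, the factors indexed by $b<b'$ are $1+O(|\rho|^2/q)$. The remaining integrals are those of (2.3), and on $|\xi|=3$ we have $P_k=f^k(1+O(k^3/q))$, by pairing opposite shifts. This proves (4.1).

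We may assume $\varepsilon\ge q^{-1/3}$, since the claimed lower bound is already $\frac12$ at that value. Let $N=\lfloor1/(3\varepsilon)\rfloor\ge2$. Define $g$, vanishing outside $[-1,1]$, by $g(-1)=0$ and
$$g'(\cos u)=\operatorname{sign}\sin((N+1)u)\qquad(0<u<\pi).$$
This sign is orthogonal to $\sin u,\dots,\sin Nu$. Hence $g(1)=0$ and $\int g(x)x^l\,dx=0$ for $l\le N-2$.

The functions $\omega_\pm=\max(\sqrt2,|x|)\pm g$ are continuous diagrams of area $1$. By (1.1) their free cumulants agree up to order $N$. Since $g'$ is constant on an interval of length at least $2/(N+1)$, they are at distance at least $2/(N+1)\ge4\varepsilon$.

Choose $\lambda_\pm\in\mathcal Y_q$ between the set of boxes contained in the dilated diagram $\omega_\pm$ and the set of boxes meeting it. Then $\|\omega_{\lambda_\pm}-\omega_\pm\|_\infty=O(q^{-1/2})$. By (1.1), (1.4) and (4.1),
$$q^{|\rho|/2}|\chi_{\lambda_+}(\rho)-\chi_{\lambda_-}(\rho)|\le C^{|\rho|}(q^{-1/2}+2^{-N}),$$
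where the second term covers the case $|\rho|\ge N-1$.

Let $\alpha=\min(\frac12,4^N\delta)$ and $\psi=(1-\alpha)\chi_{\lambda_+}+\alpha\chi_{\lambda_-}$. The factorization error of $\psi$ is a convex combination of those of $\chi_{\lambda_\pm}$, plus
$$\alpha(1-\alpha)\,(\chi_{\lambda_+}-\chi_{\lambda_-})(\rho)\,(\chi_{\lambda_+}-\chi_{\lambda_-})(\sigma).$$
It is therefore at most $(q^{-1}+\alpha4^{-N})(C/\sqrt q)^{|\rho\sigma|}$, which gives (1.7) with a fixed $A$. Any function $\omega$ is at distance more than $\varepsilon$ from one of the $\omega_{\lambda_\pm}$, and $4^N\ge e^{1/(6\varepsilon)}$. This proves part 2.

### 4.3 The order of the cycles

The idea is that a few very long rows and columns can imitate, on short cycles, a change in the bulk of the diagram. We need an inequality for polynomials, proved by a barrier argument in the spirit of [Be].

**Lemma 4.1.** *Let $0<\nu<1$, let $L$ be large, and put $\gamma=(\log L)^{-2}$ and*
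$$\mathcal T=\{0\}\cup\{\pm e^{\gamma j}:j\in\mathbb Z_{\ge0},\ e^{\gamma j}\le L\}.$$
*If a polynomial $Q$ of degree at most $n$ satisfies $|Q|\le1$ on the unit discs centred on $\mathcal T$, then $\log|Q(z)|\le C_\nu\,n\,(|z|/L)^\nu$ for all $z$.*

*Proof.* Let $U=\log^+|Q|$ and $M=\sup_{x\in\mathbb R\setminus\{0\}}U(x)/|x|^\nu<\infty$. Comparison with $\operatorname{Re}(\mp iz)^\nu$ in the two half-planes gives $U(z)\le C_\nu M|z|^\nu$.

Let $1\le x\le L/9$ and $w_0=\log x$. Consider the square $|\operatorname{Re}w-w_0|\le1$, $|\operatorname{Im}w|\le1$. In it, $U(e^w)$ vanishes on the discs of radius $1/(2L)$ centred on $\gamma\mathbb Z$. For a suitable absolute constant $C$, the harmonic function
$$E(w)=\frac\gamma\pi\log\big(CL\,|\sin(\pi w/\gamma)|\big)$$
is at least $|\operatorname{Im}w|$ outside these discs. There $2E(w)+\operatorname{Re}\big((w-w_0)^2\big)$ is nonnegative in the square, and at least $1$ on its sides. Since $E(w_0)\le C/\log L$, the maximum principle gives
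$$U(x)\le\frac C{\log L}\,C_\nu M(ex)^\nu\le\frac M2x^\nu.$$
The same holds for $-x$. For $|x|>L/9$, Chebyshev's bound for polynomials outside $[-L/9,L/9]$ gives
$$U(x)\le\frac M2(L/9)^\nu+n\log(18|x|/L)\le\frac M2|x|^\nu+C_\nu n(|x|/L)^\nu.$$
Thus $M\le M/2+C_\nu nL^{-\nu}$. $\square$

To a finite list of points $x_j\in\mathbb C$ with signs $\epsilon_j=\pm1$ attach the class function $\tau$ which is multiplicative on disjoint cycles and has
$$\tau(k)=q^{-k}\sum_j\epsilon_jx_j^k\qquad(k\ge2).$$
Its coefficient $\Pi_\tau(\lambda)$ is $q^{-q}\dim\lambda$ times an extended Schur function [KV]. This is a homogeneous polynomial of degree $q$, with nonnegative coefficients, in the variables $\epsilon_jx_j$ and $x_*=q-\sum_j\epsilon_jx_j$. When these variables are nonnegative, $\tau$ is a state (a Thoma character).

Let $\beta<\frac12$ and $n=\lfloor q^\beta\rfloor$. Choose a small $\varepsilon>0$ with $\beta<(1-\varepsilon)(\frac12-2\varepsilon)$, and take $\nu=1-\varepsilon$ and $L=q^{1-\varepsilon}$ in the lemma. Fix an integer $l>1/\varepsilon$. By Prouhet's construction, there are distinct finite sets $I,I'$ of positive integers with equal power sums of orders $1,\dots,l$. Define $\tau$ by the following list:

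- $\lfloor c\sqrt q\rfloor$ copies of $j\sqrt q$ with sign $+$, for each $j\in I$;
- $p$ copies of $x_u=u+2\operatorname{sgn}u$ with sign $\operatorname{sgn}u$, for each $u\in\mathcal T$, where $\operatorname{sgn}0=1$.

Define $\tau'$ in the same way using $I'$. For a small fixed $c>0$ we have $x_*\ge q/2$ in both cases, so $\tau$ and $\tau'$ are states. By Proposition 2.1, the difference of their means of $\varphi_\lambda(\zeta)$ tends to
$$c\sum_{j\in I}\frac j{\zeta-j}-c\sum_{j\in I'}\frac j{\zeta-j},\tag{4.2}$$
which is nonzero for some fixed $\zeta$ with large imaginary part.

A *move* replaces one point $x_u$ by a complex number $x$ with $|x-u|\le2$, and keeps its sign. It does not increase the modulus of the point, and it changes $x_*$ by at most $4$. Hence a function $\tau_J$ obtained from $\tau$ by a multiset $J$ of at most $p$ moves, made on distinct copies, satisfies
$$|\Pi_{\tau_J}(\lambda)|\le(1+8p/q)^q\,\Pi_\tau(\lambda)\le e^{8p}\,\Pi_\tau(\lambda).\tag{4.3}$$

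Associate with each list the vector $(\sum_j\epsilon_jx_j^k)_{2\le k\le n}$. A move adds to it $D=\pm(x^k-x_u^k)_k$. Let $d$ be the vector of $\tau'$ minus that of $\tau$. We claim that $d$ is a finite combination of such vectors with small coefficients:
$$d=\sum_j\alpha_jD_j,\qquad\sum_j|\alpha_j|=o(1).\tag{4.4}$$
Identify linear forms with polynomials $P=\sum_{k=2}^na_kx^k$. By duality it suffices to show that $\langle P,d\rangle=o(1)$, uniformly over those $P$ with $|\langle P,D\rangle|\le1$ for all moves. For such $P$, Cauchy's estimate shows that $P'$ satisfies the hypothesis of Lemma 4.1. So $|P'|\le C$ on the disc of radius $R=q^{1/2+\varepsilon}$, and $|a_k|\le CR^{1-k}$. Since $d_k=0$ for $k\le l$,
$$|\langle P,d\rangle|\le C\sqrt q\,R\sum_{k>l}(Cq^{-\varepsilon})^k=O(q^{1-l\varepsilon}).$$
This proves (4.4).

Let $\mathsf T_D$ denote translation by $D$, acting on polynomials of degree at most $p$ on $\mathbb C^{n-1}$, and let $\nabla_j=\mathsf T_{D_j}-1$. Products of more than $p$ of the $\nabla_j$ vanish, and (4.4) gives
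$$\mathsf T_d=\exp\Big(\sum_j\alpha_j\log(1+\nabla_j)\Big)=1+\sum_{|J|\le p}c_J\prod_{j\in J}\mathsf T_{D_j},\qquad\sum_J|c_J|=o(1).$$
Apply this identity to monomials. It shows that $\psi'=\tau+\operatorname{Re}\sum_Jc_J\tau_J$ agrees with $\tau'$ on the identity and on all products of at most $p$ disjoint cycles of order at most $n$. By (4.3), $\Pi_{\psi'}=(1+o(1))\Pi_\tau$ uniformly, so $\psi'$ is a state.

The state $\psi=(\psi'+\tau')/2$ thus belongs to $\mathcal G(p,\beta,1,0)$. Its measure is within $o(1)$ of $(\Pi_\tau+\Pi_{\tau'})/2$ in total variation. By (4.2) the variance of $\varphi_\lambda(\zeta)$ does not tend to $0$, so the sequence is not concentrated. This proves part 3. $\square$

## 5. Asymptotics of outer products

Biane [B1] described outer products of diagrams with $O(\sqrt q)$ rows and columns by free convolution. Theorem 2 removes the restriction on the shapes.

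**Theorem 5.** *Let $b>0$, and let $\nu_1,\nu_2$ be any Young diagrams with $q_1,q_2\ge bq$ boxes, where $q=q_1+q_2$. Shrink both by $\sqrt q$, and let $\omega$ be the diagram whose transition measure is the free convolution of theirs. For the normalized character $\psi$ of $\operatorname{Ind}_{S_{q_1}\times S_{q_2}}^{S_q}[\nu_1]\otimes[\nu_2]$,*
$$\mathbb P(\|\omega_\lambda-\omega\|_\infty>\varepsilon)\le e^{K/\varepsilon}/q,\qquad K=K(b).$$

*Proof.* Write $\tilde\varphi$ for transforms of diagrams shrunk by $\sqrt q$. By [BV], $\varphi_\omega=\tilde\varphi_{\nu_1}+\tilde\varphi_{\nu_2}$.

Let $B_1,B_2$ be the blocks of Section 3.2 for $p=2$. Let $(U_1,U_2)$ be a uniform partition of $\{1,\dots,q\}$ into sets of sizes $q_1,q_2$. Restricting $\chi_{\nu_l}$ to the groups of $U_l\cap B_1$ and $U_l\cap B_2$ produces random diagrams $\nu_{l1},\nu_{l2}$. By the formula for induced characters, the restriction of $\psi$ to $S_m\times S_m$ is $\mathbb E[\psi_1\otimes\psi_2]$, where $\psi_j$ is the normalized character of the outer product of $\nu_{1j}$ and $\nu_{2j}$.

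Put $Z_j=\sum_kv_k(\zeta)\psi_j(k)$. Then $\Phi_\psi(\zeta)=\mathbb EZ_1$ and $\Delta_\psi(\zeta)=\operatorname{Cov}(Z_1,Z_2)$. Since $(m)_k\psi_j(k)=\Sigma_k(\nu_{1j})+\Sigma_k(\nu_{2j})$, Proposition 2.1 gives, on $\Omega(Y,q)$ with $Y$ large,
$$Z_j=\tilde\varphi_{\nu_{1j}}(t\zeta)+\tilde\varphi_{\nu_{2j}}(t\zeta)+O(q^{-3/4}).$$

The hypergeometric ratio $t'=|\nu_{lj}|/q_l$ satisfies $\|t'-t\|_2=O(q^{-1/2})$, so $\mathbb P(t'<\frac14)=O(1/q)$. Conditionally on any value $t'\ge\frac14$, Lemma 3.1 bounds $\tilde\varphi_{\nu_{lj}}(t'\zeta)-\tilde\varphi_{\nu_l}(\zeta)$ in $L^2$ by $C|\zeta|q^{-1/2}$. The transforms are bounded and Lipschitz on $\operatorname{Im}\zeta\ge4$, hence
$$\|Z_j-\varphi_\omega(\zeta)\|_2\le C|\zeta|q^{-1/2}.$$
By Theorem 2 a bound of the same form holds for $\|\varphi_\lambda(\zeta)-\varphi_\omega(\zeta)\|_2$, and Corollary 3.4 applies. $\square$

## References

[B1] P. Biane, Representations of symmetric groups and free probability, *Adv. Math.* 138 (1998), 126–181.

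[B2] P. Biane, Approximate factorization and concentration for characters of symmetric groups, *Internat. Math. Res. Notices* (2001), 179–192.

[Be] M. Benedicks, Positive harmonic functions vanishing on the boundary of certain domains in $\mathbb R^n$, *Ark. Mat.* 18 (1980), 53–72.

[BV] H. Bercovici and D. Voiculescu, Free convolution of measures with unbounded support, *Indiana Univ. Math. J.* 42 (1993), 733–773.

[CDM] C. Cuenca, M. Dołęga and A. Moll, Universality of global asymptotics of Jack-deformed random Young diagrams at varying temperatures, arXiv:2304.04089.

[DS] M. Dołęga and P. Śniady, Gaussian fluctuations of Jack-deformed random Young diagrams, *Probab. Theory Related Fields* 174 (2019), 133–176.

[FS] V. Féray and P. Śniady, Asymptotics of characters of symmetric groups related to Stanley character formula, *Ann. of Math.* 173 (2011), 887–906.

[HL] J. Huang and B. Landon, Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials, *Probab. Theory Related Fields* 175 (2019), 209–253.

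[K1] S. V. Kerov, Interlacing measures, *Amer. Math. Soc. Transl. Ser. 2* 181 (1998), 35–83.

[K2] S. V. Kerov, Anisotropic Young diagrams and Jack symmetric functions, *Funct. Anal. Appl.* 34 (2000), 41–51.

[KV] S. V. Kerov and A. M. Vershik, The characters of the infinite symmetric group and probability properties of the Robinson–Schensted–Knuth algorithm, *SIAM J. Algebraic Discrete Methods* 7 (1986), 116–124.

[L] E. Lindelöf, *Le calcul des résidus et ses applications à la théorie des fonctions*, Gauthier-Villars, Paris, 1905.

[R] G. Raposo, Global fluctuations for standard Young tableaux, arXiv:2507.18601.

[RS] A. Rattan and P. Śniady, Upper bound on the characters of the symmetric groups for balanced Young diagrams and a generalized Frobenius formula, *Adv. Math.* 218 (2008), 673–695.

[S] P. Śniady, Gaussian fluctuations of characters of symmetric groups and of Young diagrams, *Probab. Theory Related Fields* 136 (2006), 263–297.
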